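\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\F}{\mathcal F}
\newcommand{\p}{\partial}
\newcommand{\h}{\hbar}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\bt}{\mathbf t}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bV}{\mathbf V}
\newcommand{\bD}{\mathbf D}
\newcommand{\bff}{\mathbf f}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title{Givental's higher genus formula \\ from small diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $X$ be a compact K\"ahler manifold with a Hamiltonian holomorphic action of a torus $\mathbb T$ whose fixed points are isolated. The equivariant Gromov--Witten invariants of $X$ in genus $g$ are collected in the {\em potential}
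\[ F^g(t)=\sum_{n,d}\frac{q^d}{n!}\int_{[X_{g,n,d}]}\ev_1^*t\cdots\ev_n^*t , \]
where $[X_{g,n,d}]$ is the virtual class of the space of stable maps of degree $d$ with $n$ marked points. Givental \cite{G3} expressed the potentials with $g\geq 2$, and their versions with descendents, through genus $0$ data and intersection numbers on the Deligne--Mumford spaces $\M_{g,n}$. We give a new proof of both results. They appear below, as they do there, as Theorems 1 and 2.

Two proofs are known. The original one (see also \cite{LP,CGT,Z}) applies virtual localization \cite{GP} to $X_{g,n,d}$, resums the infinitely many trees of rational curves which occur in the fixed loci, and identifies the sums with data of the Frobenius manifold. The other goes through Teleman's classification of semisimple field theories \cite{Te}, which rests on Harer stability and the Madsen--Weiss theorem \cite{MW}.

We use neither virtual localization nor stable cohomology. The geometric fact that replaces them is that a high symmetric power of a punctured curve is a bundle of affine spaces over the Jacobian. The plan is to apply the {\em inverse} of Givental's transformation to the Gromov--Witten classes, and to show that the result is trivial. The differential equation defining the transformation forces the new theory to split into summands of rank one in genus $0$. The fact just mentioned carries the splitting to all genera. Once normalized, the summands depend neither on $t$ nor on $q$, and so they can be read off from constant maps. Orbits of dimension one play no role and need not be isolated.

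Besides the axioms of Gromov--Witten theory and basic intersection theory, we quote four general results, each stated where it is used: the action of Givental's group on field theories, Keel's description of $H_*(\M_{0,n})$, Mumford's formula for the Hodge bundle and, for Theorem 2 only, the Kontsevich--Manin comparison of cotangent line classes. The new step is Lemma 3. Its precursors are the determinations of semisimple potentials from tautological relations in genus $1$ \cite{Ge,DZ} and genus $2$ \cite{Li}.

\section{Definitions and the formula}

\subsection{Field theories.}

Let $W$ be a free module of finite rank over a $\mathbb Q$-algebra $\Lambda$, with a non-degenerate symmetric form $(\cdot,\cdot)$. A cohomological field theory \cite{KM1}, or simply a {\em theory}, on $W$ is a collection of $S_n$-equivariant maps
\[ \Omega_{g,n}:W^{\otimes n}\to H^{even}(\M_{g,n},\Lambda),\qquad 2g-2+n>0, \]
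satisfying the {\em gluing axiom}: the pull-back of $\Omega_{g,n}$ to a boundary divisor $\M_{g-1,n+2}$ or $\M_{g_1,n_1+1}\times\M_{g_2,n_2+1}$ is $\Omega_{g-1,n+2}$ or $\Omega_{g_1,n_1+1}\otimes\Omega_{g_2,n_2+1}$, with the inverse of the form inserted at the node. A product on $W$ is defined by $(a\bullet b,c)=\Omega_{0,3}(a,b,c)$. A {\em unit} of the theory is a unit $\one$ of this product such that $\Omega_{g,n+1}(\dots,\one)=\pi^*\Omega_{g,n}(\dots)$. Throughout, $\pi$ forgets the last marked point and $\pi_m$ the last $m$ points. We allow series $a(z)\in W[[z]]$ as arguments: in the $j$-th slot, $z$ stands for multiplication by the cotangent line class $\psi_j$. We put $\kappa_k=\pi_*\psi_{n+1}^{k+1}$, so that $\kappa_0=2g-2+n$.

\medskip

{\em Example 1.} Number the fixed points of $X$ by $i=1,\dots,N$. Let $\chi^i_r$ be the tangent weights at the point $i$, and $e_i=\prod_r\chi^i_r$. Let $K$ be an algebraic closure of the field of fractions of $H^*(B\mathbb T,\mathbb C)$. The space $H=H^*_{\mathbb T}(X)\otimes K$ has a basis of idempotents $\phi_i$ supported at the fixed points, with $(\phi_i,\phi_j)=\delta_{ij}/e_i$. Write $t=\sum t^i\phi_i$, and from now on let $\Lambda$ be the ring of formal series over $K$ in the $t^i$ and the Novikov monomials $q^d$. The point $q=t=0$ is called the {\em origin}. With $\ct:X_{g,n+m,d}\to\M_{g,n}$ the contraction map, put
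\[ \Omega_{g,n}(a_1,\dots,a_n)=\sum_{m,d}\frac{q^d}{m!}\,\ct_*\Big([X_{g,n+m,d}]\cap\prod_{j\leq n}\ev_j^*a_j\prod_{j>n}\ev_j^*t\Big). \]
Then $F^g=\int\Omega_{g,0}$ for $g\geq 2$.

Since the action is Hamiltonian, the K\"ahler class has an equivariant extension $p=\sum p_i\phi_i$. Its value $p(d)$ on the degree of a non-constant curve is positive. Define a derivation $\xi$ of $\Lambda$ by $\xi(q^df(t))=q^d(\p_pf-p(d)f)$. Note that {\em an element of $\Lambda$ which is independent of $t$ and killed by $\xi$ lies in $K$.} We need the following standard properties \cite{KM1,G1}.

\smallskip

\noindent (i) $\Omega$ is a theory on $H\otimes\Lambda$ with the unit $\one=\sum\phi_i$.

\noindent (ii) $\p_v\Omega_{g,n}=\pi_*\Omega_{g,n+1}(\dots,v)$ for $v\in H$, directly from the definition.

\noindent (iii) $\xi\Omega=0$. This is the divisor equation.

\noindent (iv) At the origin only constant maps contribute, and $\Omega$ is the direct sum of the rank one theories
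\[ \Omega_{g,n}(\phi_i,\dots,\phi_i)=e_i^{g-1}\prod_{r,s}(1-\rho_s/\chi^i_r), \]
where $\rho_1,\dots,\rho_g$ are the Chern roots of the Hodge bundle.

\subsection{Givental's formula.}

For $Q(z)=\sum Q_kz^k$ let
\[ \F^g_{pt}(Q)=\sum_n\frac1{n!}\int_{\M_{g,n}}Q(\psi_1)\cdots Q(\psi_n),\qquad \tau(\h;Q)=\exp\sum_{g\geq0}\h^{g-1}\F^g_{pt}(Q). \]
The identity to be proved is
\begin{equation}\label{main}
e^{\sum_{g\geq2}\h^{g-1}F^g(t)}=\Big[e^{\frac\h2\sum V^{ij}_{kl}\Delta_i^{1/2}\Delta_j^{1/2}\p_{Q^i_k}\p_{Q^j_l}}\prod_i\tau(\h\Delta_i;Q^i)\Big]_{Q^i_k=T^i_k}.
\end{equation}
The elements $\Delta_i$, $V^{ij}_{kl}$, $T^i_k$ of $\Lambda$ are described next.

\subsection{The canonical frame and the series $R$.}

Modulo $q$ the product $\bullet$ of Example 1 is the cup-product, so the $\phi_i$ lift uniquely to idempotents $\p_i$ of $\bullet$. Put $\Delta_i=1/(\p_i,\p_i)$. It equals $e_i$ modulo $q$, and a choice of $\sqrt{e_i}$ determines $\Delta_i^{1/2}\in\Lambda$. Give $\Lambda^N$ the form in which the standard basis $\eps_i$ is orthonormal, and define an isometry $\Psi:\Lambda^N\to H\otimes\Lambda$ by $\Psi\eps_i=\Delta_i^{1/2}\p_i$. By (iii), all these objects are killed by $\xi$.

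A closed $1$-form in $t$ which is killed by $\xi$ has a unique primitive $f$ which vanishes at the origin and has $\xi f\in K$. Indeed, for any primitive, $\xi f$ is independent of $t$, and its terms with $d\neq0$ are removed by adding multiples of $q^d$ to $f$. We always use this primitive. If the form vanishes modulo $q$, then so does $f$, and $\xi f=0$. The coframe dual to $\p_i$ consists of closed forms \cite{Db}. Their primitives $u^i$ are the {\em canonical coordinates}, and $\xi u^i=p_i$. For $U=\diag(u^i)$ we have $\Psi^{-1}(v\bullet)\Psi=\p_vU$.

Consider the compatible system
\begin{equation}\label{qde} z\,\p_vS=v\bullet S,\qquad v\in H. \end{equation}
Let $c$ denote the cotangent line classes on spaces of stable maps, and write
\[ \lan a_1(c),\dots,a_n(c)\ran_g=\sum_{m,d}\frac{q^d}{m!}\int_{[X_{g,n+m,d}]}\prod_{j\leq n}\ev_j^*a_j(c^{(j)})\prod_{j>n}\ev_j^*t . \]
The standard solution \cite{G1} of \eqref{qde} is the operator $\bS=1+S_1/z+S_2/z^2+\cdots$ with $(a,S_kb)=\lan a,bc^{k-1}\ran_0$. Formula \eqref{main} involves a solution of another shape, which goes back to \cite{Db,G2}; we include its construction. An invertible series $G(z)$ is called {\em unitary} if $G^{-1}(z)=G^*(-z)$, where $*$ denotes the adjoint.

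\medskip

{\bf Proposition.} {\em There is a unique series $R^\circ=1+R_1z+\cdots$ of matrices over $\Lambda$ such that $S^\circ=\Psi R^\circ e^{U/z}$ solves \eqref{qde}, $\xi R^\circ=0$, and $R^\circ=1$ at the origin. It is unitary. Moreover $S^\circ\eps_i=\sqrt{e_i}\,\bS\phi_i$, where the coefficient of each monomial in $q,t$ on the right is a rational function of $z$, expanded at $z=0$.}

\medskip

{\em Proof.} In the frame $\Psi$ the system \eqref{qde} is the flat connection $d-dU/z+\Gamma$ with $\Gamma=\Psi^{-1}d\Psi$. The form $\Gamma$ satisfies $\Gamma^*(-z)=-\Gamma(z)$, is killed by $\xi$, and vanishes modulo $q$. Suppose, more generally, that $\Gamma=z^k\gamma+O(z^{k+1})$ has these three properties and that the connection is flat. Flatness in order $z^{k-1}$ gives $(du^i-du^j)\wedge\gamma_{ij}=0$. The forms $\gamma_{ii}$ vanish for even $k$, and for odd $k$ they are closed by flatness in order $z^k$. Thus $\gamma=[dU,r]+df$, where $r=(-1)^kr^*$ is off-diagonal, and $f$ is diagonal and zero for even $k$. The unitary gauge transformation $e^{-z^kf}e^{z^{k+1}r}$ preserves the three properties and makes $\Gamma=O(z^{k+1})$. The product of these transformations over $k=0,1,2,\dots$ is the required $R^\circ$.

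View $S^\circ$ as a series in $q,t$ over $K((z))$. It satisfies \eqref{qde} and $z\,\xi S=S\diag(p_i)$, and equals $\Psi$ at the origin. These conditions determine it: the ratio $\sum C^dq^d$ of two solutions is independent of $t$ and satisfies $(zp(d)+p_j-p_i)C^d_{ij}=0$, so it equals $1$. This proves uniqueness. By the divisor equation, the matrix with the columns $\sqrt{e_i}\,\bS\phi_i$ satisfies the same conditions. Its coefficients are rational in $z$, because $H^*_{\mathbb T}(X_{0,n,d})$ is a finite $H^*(B\mathbb T)$-module and so the powers of $c$ obey a linear recursion. $\square$

\medskip

Thus $S^\circ$ is the solution used in \cite[Section 2]{G3}. As there, we multiply it by constants involving the Bernoulli numbers:
\[ R=R^\circ\diag(b_i),\qquad b_i(z)=\exp\Big[-\sum_{k\geq1}\frac{B_{2k}}{2k(2k-1)}\sum_r(z/\chi^i_r)^{2k-1}\Big]. \]
Put $M(z)=\Psi R(z)$ and $A(z)=M^{-1}(z)=M^*(-z)$. Then $\xi M=0$ and
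\begin{equation}\label{ode} z\,\p_vM=(v\bullet)M-M\,\p_vU . \end{equation}
Write $A(z)a=\sum_i(A^i(z)a)\,\eps_i$. The remaining ingredients of \eqref{main} are given by
\begin{equation}\label{VT}
\sum_{k,l}V^{ij}_{kl}z^kw^l=\frac{[1-A(z)A^*(w)]_{ij}}{z+w},\qquad T^i(z)=\sum_kT^i_kz^k=z-z\Delta_i^{1/2}A^i(z)\one .
\end{equation}
These are the formulas (6) and (7) of \cite{G3} with the signs of $z,w$ reversed. Note that $T^i_0=T^i_1=0$.

\subsection{Sums over graphs.}

Let $\Phi$ be a theory on $W$. Its {\em translation} by $T\in z^2W[[z]]$ is
\begin{equation}\label{transl}
(T\Phi)_{g,n}(a_1,\dots,a_n)=\sum_m\frac1{m!}\,\pi_{m*}\Phi_{g,n+m}(a_1,\dots,a_n,T,\dots,T).
\end{equation}
It has the same product as $\Phi$. Formula \eqref{transl} remains true when the $a_j$ are series in $z$. Indeed, $\psi_j-\pi_m^*\psi_j$ is a sum of divisors on which the point $j$ lies on a rational tail together with $s\geq1$ forgotten points. Such a tail has $s-1$ moduli, so the product of the $s$ factors $T$ vanishes on it.

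For a unitary series $G(z):W\to W'$, the theory $G\Phi$ on $W'$ is a sum over stable graphs, each divided by the order of its automorphism group. One places $\Phi$ at the vertices, $G^{-1}(z)$ on the legs, and the bivector
\[ \frac{1-G^{-1}(z)\,G^{-1}(w)^*}{z+w} \]
on the edges, where $z,w$ are the $\psi$-classes at the two ends, and pushes forward by the gluing map. If $\Phi$ has a unit, put
\[ G.\Phi=G(T\Phi),\qquad T=z\big(\one-G^{-1}(z)G(0)\one\big). \]
We use the following formal fact, proved in \cite[Section 2]{PPZ}: {\em $T\Phi$ and $G\Phi$ are theories, $G.\Phi$ has the unit $G(0)\one$, and $G'.(G.\Phi)=(G'G).\Phi$.} It does not involve semisimplicity. (In \cite{PPZ}, $G(0)=1$; the isometry $G(0)$ merely identifies $W$ with $W'$.)

\medskip

{\em Example 2.} Let $\omega$ be the direct sum of the rank one theories
\[ \omega_{g,n}(\eps_i,\dots,\eps_i)=\Delta_i^{g-1+n/2}\in H^0(\M_{g,n},\Lambda). \]
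Its idempotents are $\one_i=\Delta_i^{-1/2}\eps_i$, and its unit is their sum. In $M.\omega$ the translation is $\sum T^i\one_i$ and the edges carry the series $V^{ij}$ of \eqref{VT}. After integration, a vertex of genus $h$ and index $i$, whose $m$ half-edges carry $\psi^{k_1},\dots,\psi^{k_m}$, has the weight
\begin{equation}\label{vertex}
\Delta_i^{h-1+m/2}\,\big(\p_{Q_{k_1}}\cdots\p_{Q_{k_m}}\F^h_{pt}\big)(T^i).
\end{equation}
By Wick's formula, the logarithm of the right side of \eqref{main} is the sum over connected graphs without legs with the same weights, a graph of genus $g$ being multiplied by $\h^{g-1}$. Since $T^i_0=T^i_1=0$, the weight \eqref{vertex} vanishes for dimension reasons unless $2h-2+m>0$. Hence this logarithm equals $\sum_{g\geq2}\h^{g-1}\int(M.\omega)_{g,0}$.

\section{Splitting of equivariant GW-theory}

By Example 2 it suffices to show that $\Omega=M.\omega$. Equivalently, the theory
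\[ \Theta:=A.\Omega \]
on $\Lambda^N$ should be $\omega$. So far we know that $\Theta_{0,3}=\omega_{0,3}$, that $\Theta$ has the unit $\sum\one_i$, and that $\xi\Theta=0$. We first find how $\Theta$ depends on $t$, then split it into summands of rank one, and finally compute the summands.

\subsection{Dependence on $t$.}

Fix $v\in H$, and denote by a dot the derivative $\p_v$, applied to the coefficients of a tensor in the constant basis $\phi_i$ or $\eps_i$. Say that a theory $\Phi$ has {\em velocity} $\nu(z)$ if
\[ \dot\Phi_{g,n}=\pi_*\Phi_{g,n+1}(\dots,\nu)\qquad\text{for all }g,n. \]
By (ii), $\Omega$ has velocity $v$. The next lemma is the only place where we use \eqref{ode}. The link between this equation and the variation of $t$ is well known \cite{G4,Te}.

\medskip

{\bf Lemma 1.} {\em The theory $\Theta$ has a velocity $\nu$ with $\nu(0)=\Psi^{-1}v$.}

\medskip

{\em Proof.} Write $L$ for the operator $v\bullet$. Let $\Phi$ be a theory on $H\otimes\Lambda$ with the product $\bullet$ and a velocity $\mu$ such that $\mu(0)=v$. For $k\geq1$ we have $\psi_j^k=\pi^*\psi_j^k+\sigma_{j*}\psi_j^{k-1}$, where the sections $\sigma_j$ of $\pi$ are disjoint and $\sigma_j^*\psi_{n+1}=0$. Hence for any series $a_j(z)$
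\begin{equation}\label{push}
\pi_*\Phi_{g,n+1}(a_1,\dots,a_n,\mu)=\dot\Phi_{g,n}(a_1,\dots,a_n)+\sum_j\Phi_{g,n}\Big(\dots,L\frac{a_j(z)-a_j(0)}z,\dots\Big).
\end{equation}

By definition $\Theta=A(T\Omega)$ for a certain $T$ divisible by $z^2$. Differentiate \eqref{transl} for $\Phi=\Omega$, and eliminate $\dot\Omega$ by \eqref{push}. This shows that $T\Omega$ has the velocity $\mu=v+\dot T-LT/z$, with $\mu(0)=v$.

Now $\Theta$ is the sum over graphs with $T\Omega$ at the vertices, $M(z)$ on the legs and $E(z,w)=(1-M(z)M^*(w))/(z+w)$ on the edges. Since $M(0)=\Psi$ and $\dot U=\Psi^*L\Psi$,
\[ M(z)\dot U=(1-zE(z,0))L\Psi,\qquad \Psi M^*(w)=1-wE(0,w). \]
Therefore \eqref{ode} gives
\begin{align}
\dot M&=L\frac{M(z)-M(0)}z+E(z,0)LM(0),\label{leg}\\
\dot E&=\frac{LE}z+\frac{EL}w+\frac{M(z)\dot UM^*(w)-L}{zw}\notag\\
&=L\frac{E-E(0,w)}z+\frac{E-E(z,0)}wL+E(z,0)LE(0,w).\label{edge}
\end{align}

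Put $\nu=A\mu$ and expand $\pi_*\Theta_{g,n+1}(\dots,\nu)$. The last leg carries $M\nu=\mu$. A stable graph with $n+1$ legs is the same as a stable graph with $n$ legs together with a vertex, a leg or an edge to which the last leg is attached, and this description respects automorphisms. Attaching it to a leg or an edge creates a vertex $\M_{0,3}$ and produces the last term of \eqref{leg} or \eqref{edge}. By \eqref{push}, attaching it to the vertices produces the derivative of $T\Omega$ at each vertex, and one more term for each half-edge. These are the other terms of \eqref{leg} and \eqref{edge}. By the Leibniz rule the total is $\dot\Theta_{g,n}$. $\square$

\subsection{Small diagonals.}

Let $g,n\geq1$, and call the marked points of $\M_{g,n+m}$ by $x_1,\dots,x_n,y_1,\dots,y_m$. For $I\subset\{1,\dots,m\}$ with $|I|\geq2$, let $D_I$ be the divisor of curves with a rational tail carrying exactly the points $y_a$, $a\in I$. We call the $D_I$ {\em light}, and all other boundary divisors {\em heavy}. Put
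\[ \delta_a=\sum_{I\supset\{a,a+1\}}[D_I]. \]
When a point $y_b$ is forgotten, $D_I$ pulls back to $D_I+D_{I\cup\{b\}}$. So for $b\neq a,a+1$ the class $\delta_a$ pulls back to $\delta_a$.

The next lemma is a crude version, in families, of the vanishing of the Gross--Schoen modified diagonals \cite{GS} on high powers of a curve; see \cite{Vo,MY}. For relations on the universal curve obtained from the Abel--Jacobi map, see \cite{Y}. We use Chow groups of Deligne--Mumford stacks with rational coefficients \cite{Vi}.

\medskip

{\bf Lemma 2.} {\em For $r\geq1$ and $m=r+4g-1$, the class $\delta_r\delta_{r+1}\cdots\delta_{m-1}$ is a sum of push-forwards under the gluing maps of heavy divisors.}

\medskip

{\em Proof.} Let $\mathcal U$ be the complement of the heavy divisors. The gluing maps are finite and map onto these divisors, so by excision it suffices to show that the class vanishes in the Chow ring of $\mathcal U$.

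A curve in $\mathcal U$ consists of a smooth curve $C$ of genus $g$ containing all the $x_j$, with rational trees attached. Contracting the trees turns the $y_a$ into points of $C\setminus x_1$. Let $\mathcal C\to\mathcal M_{g,1}$ be the universal curve with the marked point removed. The points $y_r,\dots,y_m$ define a map from $\mathcal U$ to the fiber power $\mathcal C^{4g}$. On $\mathcal U$, the class $\delta_a$ is the pull-back of the diagonal $y_a=y_{a+1}$: this is clear when there are only two points $y$, and the general case follows by forgetting the others. These $4g-1$ diagonals meet transversally along the small diagonal $Z\subset\mathcal C^{4g}$. So it suffices to show that $[Z]=0$.

The map $\mathcal C^{4g}\to\operatorname{Sym}^{4g}\mathcal C$ to the relative symmetric power is finite and flat, and the irreducible substack $Z$ is, as a set, the full preimage of its image. Hence a positive multiple of $[Z]$ is pulled back from $A^{4g-1}(\operatorname{Sym}^{4g}\mathcal C)$. The fiber of the Abel--Jacobi map $\operatorname{Sym}^{4g}\mathcal C\to\operatorname{Pic}^{4g}$ over a line bundle $\mathcal L$ is
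\[ \mathbb PH^0(\mathcal L)\setminus\mathbb PH^0(\mathcal L(-x_1)). \]
By Riemann--Roch the two spaces of sections have the constant dimensions $3g+1$ and $3g$. Thus $\operatorname{Sym}^{4g}\mathcal C$ is the complement of a hyperplane subbundle in a projective bundle, and all its Chow classes are pulled back from $\operatorname{Pic}^{4g}$. But $\dim\operatorname{Pic}^{4g}=(3g-2)+g<4g-1$. $\square$

\subsection{Vanishing of mixed classes.}

Call the class $\Theta_{g,n}(\eps_{i_1},\dots,\eps_{i_n})$, or the tuple of its arguments, {\em mixed} if the indices are not all equal. The gluing axiom inserts $\sum_k\eps_k\otimes\eps_k$ at a node. Hence every term in the restriction of a mixed class to a boundary divisor has a mixed factor.

\medskip

{\bf Lemma 3.} {\em All mixed classes vanish.}

\medskip

{\em Proof.} In genus $0$ we use induction on $n$, as in the reconstruction theorems of \cite{KM1}. The case $n=3$ is known. Assume the claim for at most $n$ points. Every mixed $(n+1)$-tuple can be ordered as $(\mathbf a,\eps_k)$ with $\mathbf a$ mixed. For every $k$, the class $\Theta_{0,n+1}(\mathbf a,\eps_k)$ vanishes on all boundary divisors. The homology of $\M_{0,n+1}$ is spanned by the closed strata \cite{Ke}, so this class has top degree. In particular it is killed by $\psi_{n+1}$, and Lemma 1 gives
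\[ 0=\p_v\Theta_{0,n}(\mathbf a)=\pi_*\Theta_{0,n+1}(\mathbf a,\Psi^{-1}v). \]
The map $\pi_*$ is injective in top degree, and the vectors $\Psi^{-1}v$ span $\Lambda^N$. This settles genus $0$. The unit axiom now gives
\begin{equation}\label{g0} \Theta_{0,n}(\one_j,\dots,\one_j)=\Delta_j^{-1}\in H^0(\M_{0,n},\Lambda). \end{equation}

For $g\geq1$, every mixed class is, up to reordering and an invertible factor, a member of a sequence
\[ \alpha_m=\Theta_{g,n+m}(\eps_{i_1},\dots,\eps_{i_n},\one_j,\dots,\one_j),\qquad m=1,2,\dots, \]
with $n\geq1$ and $i_1,\dots,i_n\neq j$. We prove that the whole sequence vanishes, by induction on $g$ and, for fixed $g$, on $n$.

First, {\em $\alpha_m$ vanishes on the heavy divisors.} If all components of the generic curve of the divisor have genus less than $g$, this follows from the induction on $g$. Otherwise the curve has a rational tail containing one of the points $x$. The factor of the tail is zero unless all its points, the node included, have the same index. In that case the tail carries at least two points $x$ and no points $y$. The factor of genus $g$ then belongs to a sequence with smaller $n$, and is zero.

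Second, by \eqref{g0} the restriction of $\alpha_m$ to $D_I=\M_{g,n+m-|I|+1}\times\M_{0,|I|+1}$ is $\alpha_{m-|I|+1}\otimes1$. It follows that for $m\geq2$
\begin{equation}\label{down} \pi_*(\alpha_m\delta_{m-1})=\alpha_{m-1}. \end{equation}
Indeed, $D_{\{m-1,m\}}$ is a section of $\pi$ and contributes $\alpha_{m-1}$. On the other divisors $D_I$ in $\delta_{m-1}$, the map $\pi$ forgets a point in the second factor, where $\pi_*1=0$.

Given $r\geq1$, take $m=r+4g-1$. The classes $\delta_r,\dots,\delta_{m-2}$ are pull-backs under $\pi$, so \eqref{down} can be iterated:
\[ \alpha_r=(\pi_{m-r})_*(\alpha_m\,\delta_r\cdots\delta_{m-1}). \]
By Lemma 2 the product of the $\delta_a$ comes from the heavy divisors, on which $\alpha_m$ vanishes. By the projection formula, $\alpha_r=0$. $\square$

\subsection{The summands of rank one.}

It remains to find the classes $\lambda^i_{g,n}$, $n\geq1$, defined by
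\[ \Theta_{g,n}(\eps_i,\dots,\eps_i)=\Delta_i^{g-1+n/2}\lambda^i_{g,n}. \]
Lemma 3 and the unit axiom give $\lambda^i_{g,n+1}=\pi^*\lambda^i_{g,n}$, and \eqref{g0} says that $\lambda^i_{0,n}=1$.

\medskip

{\bf Lemma 4.} {\em The classes $\lambda^i_{g,n}$ do not depend on $t$.}

\medskip

{\em Proof.} Write the velocity as $\nu=\sum\nu^i_kz^k\eps_i$. By Lemmas 1 and 3 and the projection formula,
\[ \p_v\big(\Delta_i^{g-1+n/2}\lambda^i_{g,n}\big)=\Delta_i^{g-1+(n+1)/2}\lambda^i_{g,n}\sum_{k\geq0}\nu^i_{k+1}\kappa_k . \]
Since $g-1+n/2=\kappa_0/2$, this reads $\p_v\lambda^i_{g,n}=\lambda^i_{g,n}\sum_{k\geq0}\gamma_k\kappa_k$, with coefficients $\gamma_k\in\Lambda$ independent of $g$ and $n$. In genus $0$ we get $\sum\gamma_k\kappa_k=0$. As $\int_{\M_{0,k+3}}\kappa_k=1$, all $\gamma_k$ vanish. $\square$

\medskip

The classes $\lambda^i_{g,n}$ are also killed by $\xi$. Hence they are equal to their values at the origin. There, by (iv), $\Omega$ is a sum of rank one theories, and $A=\diag(b_i^{-1})\Psi^{-1}$ acts on them separately. What is left is the familiar restatement \cite{FP,G3,Te} of Mumford's theorem, which we derive.

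Let $\Phi$ be a rank one theory with unit, regarded as the collection of classes $\Phi_{g,n}(\one,\dots,\one)$, and let $b=\exp\sum a_kz^{2k-1}$ be a scalar series. Denote by $[b]$ the result of applying $b$ to the theory all of whose classes are $1$. The unit and gluing axioms and the projection formula show, graph by graph, that $b.\Phi=[b]\,\Phi$. In particular $[bb']=[b][b']$. As $[b]$ is polynomial in the $a_k$ on each $\M_{g,n}$, it is the exponential of its linear part. By the definitions of Section 1.4, the coefficient of $a_k$ in the linear part is
\[ \kappa_{2k-1}-\sum_j\psi_j^{2k-1}+\frac12\,\iota_*\frac{\psi'^{\,2k-1}+\psi''^{\,2k-1}}{\psi'+\psi''}, \]
where $\iota$ is the sum of the gluing maps of the boundary divisors, with the branches at the node ordered. Mumford's theorem (\cite{Mu}; see \cite{FP} for marked points) states that this class equals $\frac{2k}{B_{2k}}\sum_s\rho_s^{2k-1}$, and that $\sum_s\rho_s^{2k}=0$ for $k\geq1$. Therefore
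\[ [b_i]=\exp\Big[-\sum_{l\geq1}\frac1l\sum_{r,s}(\rho_s/\chi^i_r)^l\Big]=\prod_{r,s}(1-\rho_s/\chi^i_r). \]
So the $i$-th summand in (iv) is $e_i^{g-1}[b_i]$, and $\lambda^i=[b_i^{-1}][b_i]=1$.

We have shown that $\Theta_{g,n}=\omega_{g,n}$ for $n\geq1$. The case $n=0$ follows from the unit axiom, since $\pi^*$ is injective. Applying $M$ and using Example 2, we obtain the first of Givental's theorems.

\medskip

{\bf Theorem 1.} {\em For a Hamiltonian torus action with isolated fixed points, $\Omega=M.\omega$. In particular, the equivariant potentials $F^g$, $g\geq2$, are given by \eqref{main} and \eqref{VT}.}

\section{Extension to descendents}

The descendent potential is the formal function
\[ \F^g(\bt)=\sum_{n,d}\frac{q^d}{n!}\int_{[X_{g,n,d}]}\prod_j\ev_j^*\bt(c^{(j)}) \]
of $\bt(z)=t_0+t_1z+\cdots$, where $t_k\in H$. Theorem 1 determines the classes $\Omega_{g,n}$, not only their integrals, so the formula for $\F^g$ follows by a change of variables.

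\subsection{The genus $0$ data.}

Let $[\ \ ]_+$ discard negative powers of $z$, and put
\[ \bff(z)=\sum f_kz^k=[\bS(z)(\bt(z)-z\one)]_+ . \]
By the string equation, $(a,f_k)=\lan a,\one,\dots,\one,\bt(c)-c\ran_0$ with $k+1$ units, and $S_1\one=t$. So the condition $f_0=0$ reads $t=t_0+\sum_{k\geq1}S_k(t)t_k$. It has a unique formal solution $t(\bt)$, which is the critical point of \cite[(19)]{G3}. From now on all functions of $t$ are evaluated at $t(\bt)$. Define $\bV^{ij}_{kl}$, $\bD_i$ and $\bT^i(z)=\sum_{k\geq2}\bT^i_kz^k$ by
\begin{equation}\label{bold}
\bV^{ij}_{kl}=V^{ij}_{kl}(t(\bt)),\qquad \bD_i^{-1/2}\big(\bT^i(z)-z\big)=A^i(z)\bff(z).
\end{equation}
The first formula is \cite[(23)]{G3}. The second becomes \cite[(24)]{G3} when $z$ is replaced by $-z$ and both sides are multiplied by $e^{u^i/z}$.

\subsection{Higher genus.}

The comparison of the classes $c$ and $\psi$, due to Kontsevich and Manin (\cite{KM2}; see also \cite[Appendix 2]{CG}), holds for any target. It states that for $2g-2+n>0$
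\[ \lan a_1(c),\dots,a_n(c)\ran_g=\int_{\M_{g,n}}\Omega_{g,n}\big([\bS a_1]_+,\dots,[\bS a_n]_+\big). \]
Put $\bar\bt=[\bS(\bt-t)]_+=\bff+z\one$. For $g\geq2$, Taylor expansion at $t$ and Theorem 1 give
\[ \F^g(\bt)=\sum_n\frac1{n!}\lan\bt(c)-t,\dots,\bt(c)-t\ran_g=\sum_n\frac1{n!}\int_{\M_{g,n}}(M.\omega)_{g,n}(\bar\bt,\dots,\bar\bt). \]

In the sum over graphs each leg carries $A\bar\bt$, which is divisible by $z$ because $f_0=0$. Consider a vertex of genus $0$ with at most two half-edges belonging to edges, and with $s$ legs and translation points. It has at most $s-1$ moduli, and so contributes zero. Thus only those graphs contribute which stay stable when the legs are erased. Summing over the legs at each vertex, we get the sum of Example 2 over stable graphs without legs, with $T^i$ in \eqref{vertex} replaced by
\[ Q^i=T^i+\Delta_i^{1/2}A^i\bar\bt=z+\Delta_i^{1/2}A^i\bff . \]

By \eqref{bold}, $\Delta_i^{-1/2}(Q^i-z)=\bD_i^{-1/2}(\bT^i-z)$, and $\bD_i^{1/2}=\Delta_i^{1/2}$ at $\bt=0$. For $2h-2+m>0$, the dilaton equation says that the $m$-th derivatives of $\F^h_{pt}$ are homogeneous of degree $2-2h-m$ in $Q(z)-z$. So the weight of a vertex does not change when $(\Delta_i,Q^i)$ is replaced by $(\bD_i,\bT^i)$. Since $\bT^i_0=\bT^i_1=0$, Wick's formula applies as in Example 2. This proves the second theorem.

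\medskip

{\bf Theorem 2.} {\em For a Hamiltonian torus action with isolated fixed points, the equivariant descendent potentials satisfy}
\[ e^{\sum_{g\geq2}\h^{g-1}\F^g(\bt)}=\Big[e^{\frac\h2\sum\bV^{ij}_{kl}\bD_i^{1/2}\bD_j^{1/2}\p_{Q^i_k}\p_{Q^j_l}}\prod_i\tau(\h\bD_i;Q^i)\Big]_{Q^i_k=\bT^i_k}. \]

\subsection{Final remarks.}

The torus served only to make $\bullet$ semisimple and to provide a point at which the classes $\lambda^i$ are known. Lemmas 1, 3 and 4 apply to any family of theories satisfying (i) and (ii), near a semisimple point, and to any unitary solution of \eqref{ode} with $M(0)=\Psi$.

If the theory and the series $R$ are homogeneous with respect to an Euler field, then the component of $\lambda^i_{g,n}$ in $H^{2k}$ is homogeneous of degree $-k$. Being independent of $t$, it vanishes for $k>0$. In this way the same lemmas lead to Teleman's reconstruction of homogeneous semisimple theories with unit \cite{Te}. They do not give his full classification, which also identifies {\em all} rank one theories with unit in terms of Hodge classes. In the equivariant setting that identification is supplied by constant maps.

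\end{document}
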